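\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\md}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Weyl asymptotics with de\,Gennes' condition]
{A short proof of the Weyl asymptotics for magnetic Schr\"odinger
operators with de\,Gennes' boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kachmar's Weyl formula for the eigenvalues below
the first Landau level of a planar Schr\"odinger operator with constant
magnetic field and de\,Gennes (Robin) boundary condition. Completing a
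square in the normal variable reduces the problem to counting the negative
eigenvalues of a scalar operator on the boundary, and that count follows
from dominated convergence. The boundary is not cut into small arcs, no
prior knowledge of the band functions is needed, and the Robin coefficient
only has to be bounded.
\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout, $\Omega$ is a planar domain, bounded or not, whose boundary is
compact and smooth ($C^3$ is enough), and
$A\in H^1_{\rm loc}(\overline\Omega;\R^2)$ satisfies ${\rm curl}\,A=1$.
Fix $\alpha\geq\frac12$ and $\gamma\in L^\infty(\partial\Omega;\R)$. For
$h>0$, the quadratic form
\begin{equation}\label{form}
q_{h,\Omega}^{\alpha,\gamma}(u)=\int_\Omega|(h\nabla-iA)u|^2\md x
+h^{1+\alpha}\int_{\partial\Omega}\gamma\,|u|^2\md s,
\end{equation}
defined when $u$ and $(h\nabla-iA)u$ are square integrable, determines a
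self-adjoint operator $P_{h,\Omega}^{\alpha,\gamma}=-(h\nabla-iA)^2$. Its
boundary condition is
$$\nu\cdot(h\nabla-iA)u+h^\alpha\gamma u=0,$$
with $\nu$ the outward unit normal. De\,Gennes used this condition to
describe a superconductor in contact with another material.

Put $X_j=h\partial_j-iA_j$. For $u\in C_0^\infty(\Omega)$, integration by
parts gives $\|(h\nabla-iA)u\|^2=h\|u\|^2+\|(X_1+iX_2)u\|^2$. By density,
\begin{equation}\label{Dirichlet}
q_{h,\Omega}^{\alpha,\gamma}(u)\geq h\|u\|^2
\quad\text{whenever }u|_{\partial\Omega}=0.
\end{equation}
Spectrum below $h$ is therefore a boundary effect. To measure it, we set
for $b_0<1$
$$N(\alpha,\gamma\,;\,b_0h)={\rm rank}\,\mathbf 1_{]-\infty,b_0h]}
\big(P_{h,\Omega}^{\alpha,\gamma}\big).$$
When finite, this is the number of eigenvalues not exceeding $b_0h$, with
multiplicity.

The answer involves a harmonic oscillator on the half-axis. For
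$\sigma,\xi\in\R$, let $\mu_1(\sigma,\xi)\leq\mu_2(\sigma,\xi)\leq\cdots$
be the eigenvalues associated with the form
$$q[\sigma,\xi](w)=\int_0^\infty\big(|w'|^2+(t-\xi)^2|w|^2\big)\md t
+\sigma|w(0)|^2$$
on $B^1(\R_+)=\{w\in H^1(\R_+):tw\in L^2(\R_+)\}$, and let
$\Theta(\sigma)=\inf_\xi\mu_1(\sigma,\xi)$. The uniform limit of
$h^{\alpha-1/2}\gamma$ as $h\to0$ is
$$g=\gamma\quad\text{if }\alpha=\tfrac12,\qquad
g=0\quad\text{if }\alpha>\tfrac12,$$
and we define
\begin{equation}\label{W}
W(b)=\int_{\partial\Omega}\big|\{\xi\in\R:\mu_1(g(s),\xi)<b\}\big|\md s,
\qquad b<1.
\end{equation}

\begin{thm}\label{main}
For every $b_0<1$,
\begin{equation}\label{Weyl}
\lim_{h\to0}\,2\pi\sqrt h\,N(\alpha,\gamma\,;\,b_0h)=W(b_0)<\infty.
\end{equation}
In particular, if $\alpha>\frac12$ and $\Theta(0)<b_0<1$, then
\begin{equation}\label{Weyl1}
N(\alpha,\gamma\,;\,b_0h)\sim\frac{|\partial\Omega|}{2\pi\sqrt h}\,
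\big|\{\xi\in\R:\mu_1(0,\xi)<b_0\}\big|.
\end{equation}
If $\alpha=\frac12$ and $\Theta(\gamma_0)<b_0<1$, where
$\gamma_0=\operatorname{ess\,inf}\gamma$, then
\begin{equation}\label{Weyl2}
N(\alpha,\gamma\,;\,b_0h)\sim\frac1{2\pi\sqrt h}\int_{\partial\Omega}
\sum_{j=1}^\infty\big|\{\xi\in\R:\mu_j(\gamma(s),\xi)<b_0\}\big|\md s,
\end{equation}
and the terms with $j\geq2$ vanish, whatever the sign of $\gamma_0$.
\end{thm}

This contains the whole of Kachmar's theorem \cite[Theorem~1.1]{Ka}, in
which $\gamma$ is smooth and the terms $j\geq2$ are discarded only for
$\gamma_0\geq0$. The further results of \cite{Ka}, where $b_0$ depends on
$h$ and approaches the bottom of the spectrum, are not treated here.

\begin{rem}
We count from $-\infty$, as does the counting function introduced in
\cite[Section~2.2]{Ka}. The introduction of \cite{Ka} writes $]0,b_0h]$
instead. By \eqref{Weyl}, the coefficient for that interval is
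$W(b_0)-W(0)$. The two conventions thus give the same formula, except when
$\alpha=\frac12$ and $\Theta(\gamma_0)<0$. In that case $W(0)>0$, and
\eqref{Weyl2} requires that the negative eigenvalues be counted.
\end{rem}

Our contribution is the proof, not the statement. The Neumann case is due
to Frank \cite{Fr}. Following his method, Kachmar divides the boundary into
about $h^{-3/8}$ arcs, freezes $\gamma$ on each, and compares Dirichlet
strips with periodic ones. Summing the pieces requires a study of the shape
of all the band functions $\mu_j$ and of the continuity of their sublevel
sets. A second proof, by Kachmar and Nasrallah \cite{KN} building on
\cite{FK}, first computes the sum of the eigenvalues by means of coherent
states and Lieb--Thirring inequalities. It covers bounded $\gamma$ and also
variable fields. For constant $\gamma$, Fahs, Le~Treust, Raymond and
V\~u~Ng\d{o}c \cite{FLRV} obtain much finer asymptotics by a microlocal
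reduction. The bound $\mu_2>1$ also appears in their paper.

The argument below uses none of these tools. It has three steps.
\begin{enumerate}
\item One cut-off in the normal variable replaces $\Omega$ by the flat
half-cylinder $\partial\Omega\times\R_+$. The Robin coefficient stays
variable.
\item On the half-cylinder, completing a square shows that the number of
eigenvalues below $b$ is \emph{exactly} the number of negative eigenvalues
of a scalar operator $m_b(D)+g$ on $\partial\Omega$. Here $m_b(D)$ is an
explicit Fourier multiplier. The same square yields all that we need about
the $\mu_j$.
\item This last number is the trace of a projection. We write it in the
Fourier basis and pass to the limit by dominated convergence.
\end{enumerate}

The ingredients have precedents. The first step relies on the usual IMS
formula and boundary gauge, see \cite{FH}. The second is an instance of the
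duality between Robin problems and Dirichlet-to-Neumann operators
\cite{Fri,AM}. Helffer and Nicoleau \cite{HN} computed the multiplier at
$b=0$ in terms of parabolic cylinder functions, and \cite{HKN} uses the
duality for the lowest magnetic eigenvalues. The third step proves a
variant of the Kac--Murdock--Szeg\H{o} theorem \cite{KMS}. The idea of
finding local limits of spectral projections by strong resolvent
convergence is known from determinantal processes \cite{BO,Bo}.

Besides the IMS formula, we use two textbook facts. For a quadratic form
$\mathfrak a$, let $\cN(b,\mathfrak a)$ be the supremum of the dimensions
of the subspaces of its domain on which $\mathfrak a(u)<b\|u\|^2$ for all
$u\neq0$.
\begin{itemize}
\item[(A)] (Min-max principle.) If $\mathfrak a$ is the closed form of a
self-adjoint operator $S$ bounded from below, then
$\cN(b,\mathfrak a)={\rm rank}\,\mathbf 1_{]-\infty,b[}(S)$, and the
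subspaces may be taken inside any form core. We also write $\cN(b,S)$ for
this number.
\item[(B)] (\cite[Theorems~VIII.25(a) and VIII.24(b)]{RS}.) Suppose that
self-adjoint operators $S_k$ and $S$ have a common core on which
$S_kf\to Sf$. If $\lambda<\lambda'$ are not eigenvalues of $S$, then
$\mathbf 1_{]\lambda,\lambda'[}(S_k)\to\mathbf 1_{]\lambda,\lambda'[}(S)$
strongly.
\end{itemize}

Section~\ref{Sec-model} contains the second and third steps.
Section~\ref{Sec-proof} contains the first step and the proof of the
theorem. The change of variables is written out in the appendix.

\section{Analysis of the model operators}\label{Sec-model}

In this section $b<1$ is fixed.

\subsection{The one-dimensional operators}
For $p>0$ and $\xi\in\R$, put
$$I_p(\xi)=\int_0^\infty y^{p-1}e^{2\xi y-y^2}\md y>0,$$
so that $I_p'=2I_{p+1}$. With $p=(1-b)/2$, define
\begin{equation}\label{m}
F(\xi)=e^{-\xi^2/2}I_p(\xi),\qquad
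m(\xi)=m_b(\xi)=\frac{F'(\xi)}{F(\xi)}
=-\xi+\frac{2I_{p+1}(\xi)}{I_p(\xi)}.
\end{equation}

\begin{lem}\label{lem-m}
The function $m$ satisfies $m'+m^2=\xi^2-b$, and $m(\xi)\sim|\xi|$ as
$|\xi|\to\infty$. It takes each value at most finitely many times.
\end{lem}

\begin{proof}
The derivative of $y\mapsto y^pe^{2\xi y-y^2}$ has integral zero over
$\R_+$, which means that $I_p''-2\xi I_p'=2pI_p$. Hence $F''=(\xi^2-b)F$,
and this is the equation for $m$.

As $\xi\to-\infty$, the substitution $y=z/|\xi|$ gives
$I_p(\xi)\sim\Gamma(p)|2\xi|^{-p}$. As $\xi\to+\infty$, the range $y<\xi/2$
contributes $O(\xi^pe^{3\xi^2/4})$, and the substitution $y=\xi+z$ in the
rest gives $I_p(\xi)\sim\sqrt\pi\,\xi^{p-1}e^{\xi^2}$. Both formulas hold
for every $p>0$, so $m(\xi)\sim|\xi|$ by \eqref{m}. Finally, a
real-analytic function that tends to infinity at both ends has finite level
sets.
\end{proof}

The following identity is the heart of the proof.

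\begin{lem}\label{lem-square}
For all $\sigma,\xi\in\R$ and $w\in B^1(\R_+)$,
\begin{equation}\label{square}
q[\sigma,\xi](w)-b\|w\|^2=\big(m(\xi)+\sigma\big)|w(0)|^2
+\int_0^\infty|w'+m(\xi-t)w|^2\md t.
\end{equation}
The integral vanishes exactly when $w$ is a multiple of the function
$\psi_\xi(t)=F(\xi-t)/F(\xi)$, which belongs to $B^1(\R_+)$. Moreover,
\begin{equation}\label{sign}
{\rm sign}\big(\mu_1(\sigma,\xi)-b\big)={\rm sign}\big(m(\xi)+\sigma\big),
\qquad \mu_2(\sigma,\xi)\geq b,
\end{equation}
where ${\rm sign}\,0=0$.
\end{lem}

\begin{proof}
Let $M(t)=m(\xi-t)$. By Lemma~\ref{lem-m}, $M(t)=O(1+t)$ and
$M^2-M'=(t-\xi)^2-b$. Thus
$$|w'+Mw|^2=|w'|^2+\big((t-\xi)^2-b\big)|w|^2+\big(M|w|^2\big)'.$$
The function $M|w|^2$ and its derivative are integrable, so it tends to
zero at infinity, and integration gives \eqref{square}. The solutions of
$w'+Mw=0$ are the multiples of $\psi_\xi$, and both $\psi_\xi$ and
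$\psi_\xi'$ have Gaussian decay by \eqref{m}.

If $m(\xi)+\sigma<0$, the choice $w=\psi_\xi$ shows that $\mu_1<b$. If
$m(\xi)+\sigma=0$, the right side of \eqref{square} is nonnegative and
vanishes at $\psi_\xi$, so $\mu_1=b$. If $m(\xi)+\sigma>0$, it is positive
for every $w\neq0$, in particular for the first eigenfunction, so
$\mu_1>b$. In all cases it is nonnegative on the hyperplane $w(0)=0$,
whence $\mu_2\geq b$.
\end{proof}

\subsection{The model operator on a circle}
Let $\mathbb T=\R/L\Z$. Until the end of this section, $g$ is any function
in $L^\infty(\mathbb T;\R)$. For $0<\eps\leq1$ and a real number $\theta$,
which may depend on $\eps$ in any way, put
$$D=i\eps\partial_s+\theta,\qquad e_n(s)=L^{-1/2}e^{-2\pi ins/L},\qquad
\xi_n=\frac{2\pi\eps n}L+\theta\quad(n\in\Z).$$
Then $De_n=\xi_ne_n$. The operator
$$J=m(D)+g\quad\text{in }L^2(\mathbb T)$$
is a bounded perturbation of a diagonal operator. It is self-adjoint and
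bounded from below, and the trigonometric polynomials form a core.

\begin{lem}\label{lem-circle}
We have
$$\lim_{\eps\to0}2\pi\eps\,\cN(0,J)
=\big|\{(s,\xi)\in\mathbb T\times\R:m(\xi)+g(s)<0\}\big|.$$
\end{lem}

\begin{proof}
Fix $K>\|g\|_\infty+|\inf m|$. Then $\Pi=\mathbf 1_{]-K,0[}(J)$ is the
projection onto the negative spectral subspace of $J$. For $\xi\in\R$, let
$n(\xi)$ be the integer $n$ such that $\xi_n\leq\xi<\xi_{n+1}$. Since the
rank of a projection is its trace,
\begin{equation}\label{trace}
2\pi\eps\,\cN(0,J)=2\pi\eps\sum_{n\in\Z}\|\Pi e_n\|^2
=\int_\R L\,\|\Pi e_{n(\xi)}\|^2\md\xi.
\end{equation}

\emph{Domination.} We have $m(\xi_n)\Pi e_n=J\Pi e_n-\Pi(ge_n)$, and this
vector has norm at most $2K$. Also $\|\Pi e_n\|\leq1$. As
$m(\xi)\sim|\xi|$, the integrand in \eqref{trace} is at most
$C/(1+\xi^2)$, with $C$ independent of $\eps$ and $\theta$.

\emph{Pointwise limit.} Fix $\xi$, and let $U$ be multiplication by
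$L^{1/2}e_{n(\xi)}$. This unitary operator commutes with $g$ and sends
$e_k$ to $e_{n(\xi)+k}$. Hence, for each $k\in\Z$,
$$U^*JUe_k=\big(m(\xi_{n(\xi)+k})+g\big)e_k\longrightarrow
\big(m(\xi)+g\big)e_k\qquad(\eps\to0).$$
The limit operator is multiplication by $m(\xi)+g$, and its spectrum does
not contain $-K$. Zero is an eigenvalue only if $\{s:g(s)=-m(\xi)\}$ has
positive measure. This can happen for only countably many values of
$m(\xi)$, hence for only countably many $\xi$ by Lemma~\ref{lem-m}. For all
other $\xi$, fact (B) gives
$$L\,\|\Pi e_{n(\xi)}\|^2=L\,\|\mathbf 1_{]-K,0[}(U^*JU)e_0\|^2
\longrightarrow\big|\{s\in\mathbb T:m(\xi)+g(s)<0\}\big|.$$
The lemma follows by dominated convergence in \eqref{trace}.
\end{proof}

\subsection{The model operator on a half-cylinder}
With the same $D$ and $g$, define in $L^2(\mathbb T\times\R_+)$ the forms
\begin{equation}\label{Q}
E(v)=\|\partial_tv\|^2+\|(t-D)v\|^2,\qquad
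Q(v)=E(v)+\int_{\mathbb T}g(s)|v(s,0)|^2\md s.
\end{equation}
Their domain consists of all $v\in L^2$ with $E(v)<\infty$. Such a function
has a trace at $t=0$, and integrating $\partial_t|v|^2$ gives
\begin{equation}\label{trace-ineq}
\|v(\cdot,0)\|_{L^2(\mathbb T)}^2\leq2\|v\|\,\|\partial_tv\|.
\end{equation}

\begin{lem}\label{lem-cylinder}
We have $\cN(b,Q)=\cN(0,J)$. Moreover, $Q(v)\geq\|v\|^2$ if $v(\cdot,0)=0$.
\end{lem}

\begin{proof}
Write $v=\sum_ne_n(s)v_n(t)$ and $f=v(\cdot,0)$, so that
$E(v)=\sum_nq[0,\xi_n](v_n)$. Summing \eqref{square} over $n$ and adding
the boundary term, we obtain
\begin{equation}\label{square2}
Q(v)-b\|v\|^2=J[f]+\sum_{n\in\Z}\int_0^\infty|v_n'+m(\xi_n-t)v_n|^2\md t,
\end{equation}
where $J[f]=\sum_nm(\xi_n)|v_n(0)|^2+\int_{\mathbb T}g|f|^2\md s$ is the
quadratic form of $J$. Both series converge, because $m$ is bounded from
below, $f\in L^2$, and the left side is finite. In particular $f$ is in the
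form domain of $J$.

If the left side of \eqref{square2} is negative definite on a subspace,
then $v\mapsto f$ maps that subspace injectively to one on which $J[\cdot]$
is negative definite. Thus $\cN(b,Q)\leq\cN(0,J)$. Conversely, a
trigonometric polynomial $f=\sum f_ne_n$ is the trace of
$v=\sum f_ne_n(s)\psi_{\xi_n}(t)$. This extension is linear in $f$, and
\eqref{square2} becomes $Q(v)-b\|v\|^2=J[f]$. By (A),
$\cN(0,J)\leq\cN(b,Q)$.

For the last assertion, take $f=0$ in \eqref{square2} and let $b\to1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Sec-proof}

Put $\eps=\sqrt h$ and $q=h^{-1}q_{h,\Omega}^{\alpha,\gamma}$, and let $g$
be as in the introduction. The boundary of $\Omega$ is a finite union of
closed curves, which we identify with circles by arc length $s$. In
$\Omega$ we write $t={\rm dist}(x,\partial\Omega)/\eps$.

Fix $T>0$ and let $h$ be small. The change of variables and gauge described
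in the appendix is a linear bijection $u\leftrightarrow v$ between the
$H^1$ functions on $\Omega$ that vanish for $t\geq T$ and those on
$\partial\Omega\times\R_+$. It satisfies $\|u\|^2=\iint a|v|^2\md s\md t$
and
\begin{equation}\label{exact}
\begin{split}
q(u)={}&\iint\Big(a|\partial_tv|^2
+a^{-1}\big|\big(t-D-\tfrac12\eps\kappa t^2\big)v\big|^2\Big)\md s\md t\\
&+\int_{\partial\Omega}h^{\alpha-1/2}\gamma(s)|v(s,0)|^2\md s.
\end{split}
\end{equation}
Here $\kappa(s)$ is the curvature, $a=1-\eps\kappa t$, and on each
component $D=i\eps\partial_s+c/\eps$ for some real constant $c$.

From now on, $E$ and $Q$ denote the direct sums of the forms \eqref{Q} over
the components of $\partial\Omega$, with this choice of $D$. By
Lemmas~\ref{lem-cylinder} and~\ref{lem-circle} and by \eqref{sign},
\begin{equation}\label{model-Weyl}
\lim_{h\to0}2\pi\sqrt h\,\cN(b,Q)
=\big|\{(s,\xi):m_b(\xi)+g(s)<0\}\big|=W(b)\qquad(b<1).
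\end{equation}
It remains to compare $q$ with $Q$.

\begin{prop}\label{prop-compare}
Let $b<b'<1$. For all sufficiently small $h$,
$$\cN(b,q)\leq\cN(b',Q)\qquad\text{and}\qquad\cN(b,Q)\leq\cN(b',q).$$
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $m_b(\xi)\to\infty$ as $|\xi|\to\infty$, the set in
\eqref{model-Weyl} is bounded. So $W$ is finite on $]-\infty,1[$. It is the
distribution function of $(s,\xi)\mapsto\mu_1(g(s),\xi)$, so its jump at
$b_0$ is the measure of
$$\{(s,\xi):\mu_1(g(s),\xi)=b_0\}=\{(s,\xi):m_{b_0}(\xi)=-g(s)\}.$$
By Lemma~\ref{lem-m}, this set contains finitely many $\xi$ for each $s$.
Hence $W$ is continuous at $b_0$.

Take $b_1<b_0<b_2<b_3<1$. By (A) and Proposition~\ref{prop-compare}, for
small $h$,
$$\cN(b_1,Q)\leq\cN(b_0,q)\leq N(\alpha,\gamma\,;\,b_0h)
\leq\cN(b_2,q)\leq\cN(b_3,Q).$$
Multiply by $2\pi\sqrt h$, let $h\to0$ using \eqref{model-Weyl}, and then
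let $b_1,b_3\to b_0$. This proves \eqref{Weyl}.

Now suppose that $b_0>\Theta(g_0)$, where $g_0=\operatorname{ess\,inf}g$.
By \eqref{sign}, $m_{b_0}(\xi)+g_0<0$ for some $\xi$. Then
$m_{b_0}(\xi)+g(s)<0$ for all $\xi$ in an interval and all $s$ in a set of
positive measure, so $W(b_0)>0$. Thus \eqref{Weyl} implies \eqref{Weyl1}
and \eqref{Weyl2}. The terms with $j\geq2$ vanish because $\mu_2\geq b_0$
by \eqref{sign}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
Put $\eta=(b'-b)/2$ and $T=\pi/(2\sqrt\eta)$. These numbers do not depend
on $h$.

\emph{Step 1: cutting off.} Let
$$\chi_1=\cos\big(\sqrt\eta\,\min(t,T)\big),\qquad
\chi_2=\sin\big(\sqrt\eta\,\min(t,T)\big).$$
These functions are Lipschitz and $\chi_1^2+\chi_2^2=1$. The IMS formula
gives
$$q(\chi_1u)+q(\chi_2u)
=q(u)+h\sum_{k=1}^2\big\||\nabla\chi_k|u\big\|^2\leq q(u)+\eta\|u\|^2.$$
Since $\chi_2u$ vanishes on the boundary and $b+\eta<1$, we have
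$q(\chi_2u)\geq(b+\eta)\|\chi_2u\|^2$ by \eqref{Dirichlet}. Therefore
\begin{equation}\label{cut}
q(\chi_1u)-(b+\eta)\|\chi_1u\|^2\leq q(u)-b\|u\|^2.
\end{equation}
The same computation applies to $Q$, with the last assertion of
Lemma~\ref{lem-cylinder} in place of \eqref{Dirichlet}.

\emph{Step 2: flattening.} Let $u\leftrightarrow v$ vanish for $t\geq T$.
On $t\leq T$ we have $a^{\pm1}=1+O(\eps)$ and $\eps\kappa t^2=O(\eps)$.
Moreover $\|h^{\alpha-1/2}\gamma-g\|_\infty\to0$. So \eqref{exact} and
\eqref{trace-ineq} give, uniformly in $v$,
$$|q(u)-Q(v)|\leq o(1)\big(E(v)+\|v\|^2\big),\qquad
\|u\|^2=(1+o(1))\|v\|^2.$$
With $C=2\|g\|_\infty^2+1$, inequality \eqref{trace-ineq} also gives
$Q(v)+C\|v\|^2\geq\frac12E(v)+\|v\|^2$. Consequently, uniformly in
$v\neq0$,
$$\frac{q(u)}{\|u\|^2}+C=(1+o(1))\left(\frac{Q(v)}{\|v\|^2}+C\right).$$
For small $h$, if either of these two Rayleigh quotients is less than
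$b+\eta$, then the other is less than $b+2\eta=b'$.

\emph{Step 3: counting.} Let $V$ be a subspace on which the Rayleigh
quotient of $q$ is less than $b$. By \eqref{cut}, multiplication by
$\chi_1$ is injective on $V$, and the quotient is less than $b+\eta$ on
$\chi_1V$. The functions in $\chi_1V$ vanish for $t\geq T$. By Step~2, they
correspond to a subspace of the same dimension on which the quotient of $Q$
is less than $b'$. This proves the first inequality. Exchanging the roles
of $q$ and $Q$ proves the second.
\end{proof}

\appendix
\section{Boundary coordinates and gauge}

We derive \eqref{exact} by the standard computation, see
\cite[Appendix~F]{FH}. Parametrize a component of $\partial\Omega$ by arc
length, $\R/L\Z\ni s\mapsto z(s)$, with $\Omega$ on the left. Define
$\kappa$ by $\nu'=\kappa z'$. For small $r_0$, the map
$(s,r)\mapsto z(s)-r\nu(s)$, $0<r<r_0$, is a diffeomorphism onto a collar
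in which $r={\rm dist}(x,\partial\Omega)$, and the collars of different
components are disjoint. The metric is $(1-\kappa r)^2\md s^2+\md r^2$ and
the area form is $(1-\kappa r)\md s\wedge\md r$.

This area form is the differential of both $A_1\md x_1+A_2\md x_2$ and
$(-r+\frac12\kappa r^2)\md s$, so their difference is closed. A primitive
of the difference on $\R\times\,]0,r_0[$ increases by a constant $cL$ when
$s$ increases by $L$. Hence, on the whole collar,
$$A_1\md x_1+A_2\md x_2=\big(c-r+\tfrac12\kappa r^2\big)\md s+\md\phi,$$
with $\phi$ real, $L$-periodic in $s$ and of class $H^2$. Both $A$ and
$\nabla\phi$ belong to $L^4$ of the collar. By the diamagnetic and Sobolev
inequalities, the form domain of \eqref{form} therefore coincides with
$H^1$ there, and multiplication by $e^{\pm i\phi/h}$ preserves $H^1$.

For $\eps T<r_0$, define the correspondence $u\leftrightarrow v$ on each
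collar by
$$u\big(z(s)-\eps t\,\nu(s)\big)=\eps^{-1/2}e^{i\phi(s,\eps t)/h}\,v(s,t).$$
Then $\md x=\eps a\md s\md t$ and $|u|^2=\eps^{-1}|v|^2$. Since $h=\eps^2$
and
$$h\partial_s-i\big(c-\eps t+\tfrac12\kappa\eps^2t^2\big)
=i\eps\big(t-D-\tfrac12\eps\kappa t^2\big),\qquad
D=i\eps\partial_s+\frac c\eps,$$
we find
$$|(h\nabla-iA)u|^2=\eps\Big(|\partial_tv|^2
+a^{-2}\big|\big(t-D-\tfrac12\eps\kappa t^2\big)v\big|^2\Big).$$
Inserting these expressions in \eqref{form} and dividing by $h$ gives
\eqref{exact}.

\begin{thebibliography}{99}

\bibitem{AM} W.~Arendt and R.~Mazzeo, Friedlander's eigenvalue inequalities
and the Dirichlet-to-Neumann semigroup, \emph{Commun. Pure Appl. Anal.}
\textbf{11} (2012), 2201--2212.

\bibitem{Bo} F.~Bornemann, On the scaling limits of determinantal point
processes with kernels induced by Sturm--Liouville operators, \emph{SIGMA}
\textbf{12} (2016), 083.

\bibitem{BO} A.~Borodin and G.~Olshanski, Asymptotics of Plancherel-type
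random partitions, \emph{J. Algebra} \textbf{313} (2007), 40--60.

\bibitem{FLRV} R.~Fahs, L.~Le~Treust, N.~Raymond and S.~V\~u~Ng\d{o}c,
Boundary states of the Robin magnetic Laplacian, \emph{Doc. Math.}
\textbf{29} (2024), 1157--1200.

\bibitem{FH} S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface
Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem{FK} S.~Fournais and A.~Kachmar, On the energy of bound states for
magnetic Schr\"odinger operators, \emph{J. London Math. Soc.} \textbf{80}
(2009), 233--255.

\bibitem{Fr} R.~L.~Frank, On the asymptotic number of edge states for
magnetic Schr\"odinger operators, \emph{Proc. London Math. Soc.}
\textbf{95} (2007), 1--19.

\bibitem{Fri} L.~Friedlander, Some inequalities between Dirichlet and
Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} \textbf{116} (1991),
153--160.

\bibitem{HKN} B.~Helffer, A.~Kachmar and F.~Nicoleau, Asymptotics for the
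magnetic Dirichlet-to-Neumann eigenvalues in general domains,
arXiv:2501.00947.

\bibitem{HN} B.~Helffer and F.~Nicoleau, On the magnetic Dirichlet to
Neumann operator on the disk: strong diamagnetism and strong magnetic field
limit, arXiv:2411.15522.

\bibitem{KMS} M.~Kac, W.~L.~Murdock and G.~Szeg\H{o}, On the eigen-values
of certain Hermitian forms, \emph{J. Rational Mech. Anal.} \textbf{2}
(1953), 767--800.

\bibitem{Ka} A.~Kachmar, Weyl asymptotics for magnetic Schr\"odinger
operators and de\,Gennes' boundary condition, arXiv:0709.1032.

\bibitem{KN} A.~Kachmar and M.~Nasrallah, Semi-classical trace asymptotics
for magnetic Schr\"odinger operators with Robin condition, arXiv:1409.4891.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
Physics I: Functional Analysis}, revised edition, Academic Press, New York,
1980.

\end{thebibliography}

\end{document}
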